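\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}
\baselineskip .2in
\vspace{15mm}
\begin{center}
{\LARGE All Stable KdV Completions of \\ Two-Dimensional Quantum Gravity\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{15mm}

\noindent This note classifies the stable non-perturbative definitions of the
one-matrix models of 2D quantum gravity which obey the flows of the KdV
hierarchy, and finds the string equation of each. No scaling hypothesis is made.

The double scaling limit \cite{gm} gives the string susceptibility $u$ as an
asymptotic series, the genus expansion. It depends on the cosmological constant
$z$ and on couplings $t=(t_1,t_2,\ldots)$. Order by order it obeys the KdV flows
\cite{bdss}
\begin{equation}
\frac{\partial u}{\partial t_k}=-R_{k+1}'[u] \label{flow}
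\end{equation}
and the hermitian matrix model equation ${\cal R}=0$, where
\begin{equation}
{\cal R}=\sum_{k\geq1}(k+\tfrac12)t_kR_k-z ,\qquad
R_{k+1}'=uR_k'+\tfrac12u'R_k-\tfrac14R_k''' .
\end{equation}
A prime is $d=d/dz$, $R_0=2$, and the other Gelfand--Dikii polynomials \cite{gd}
have no constant term\footnote{Both $R_k$ and $t_k$ differ from those of
ref.~\cite{djm} by $(-1)^k$.}. Dalley, Johnson and Morris (DJM) \cite{djm}
proposed to keep (\ref{flow}) exactly and to give up ${\cal R}=0$. Assuming also
that non-perturbative physics brings in no new scale, they obtained
\begin{equation}
u{\cal R}^2-\tfrac12{\cal R}{\cal R}''+\tfrac14({\cal R}')^2=0 \label{djm}
\end{equation}
and found numerically a real pole-free solution for pure gravity. It describes a
Dyson gas confined by a wall. Moving the wall gives a one-parameter family of
definitions, which has since been applied to JT gravity \cite{cvj}.

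The existence of a pole-free solution has been proved at the first critical point
\cite{hm} and, through the Painlev\'e II hierarchy, at all odd ones \cite{cik}.
Other unbounded solutions of the lowest flows are known around the first and third
critical points. Some come from inverse scattering \cite{is,dm}. Those closest to
the present work come from multiplicative statistics of edge kernels
\cite{ccr,cgrt,cp}, and they solve up to three flows. (For general constructions
of the flows with non-decaying data see \cite{kot}.) These papers construct
particular families. We shall find the whole set of stable definitions that the DJM
principle allows, for all flows and all critical points at once, and describe it by
a necessary and sufficient condition.

Let ${\cal T}$ be the set of real sequences $t$ which have a last non-zero entry,
that entry being positive. By a {\em box} we mean a subset of ${\cal T}$ of the form
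\[
|t_k|\leq C\ \ (k<m),\quad C^{-1}\leq t_m\leq C,\quad
0\leq t_k\leq C\ \ (m<k\leq n),\quad t_k=0\ \ (k>n),
\]
with $1\leq m\leq n$ and $C>1$. Any two points of ${\cal T}$ are joined by finitely
many segments, each parallel to an axis and contained in a box. When derivatives are
neglected ${\cal R}$ becomes $Z(u)-z$, where
\begin{equation}
Z(s)=\sum_k(2k+1)\binom{2k}{k}4^{-k}\,t_ks^k .
\end{equation}
For large $z$ the spherical solution $a(z,t)$ is the largest real root of $Z(a)=z$.
The genus expansion is the unique formal solution of ${\cal R}=0$, in descending
fractional powers of $z$, which begins with $a$. The $m$th critical point is the
value of $t$ at which $Z(s)=s^m$. We call a real function $u(z,t)$ on
${\mathbb R}\times{\cal T}$ a {\em stable completion} if:
\begin{itemize}
\item[(i)] for every box it is smooth in $(z,t_1,\ldots,t_n)$ up to the boundary,
and obeys (\ref{flow}) for $k\leq n$;
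\item[(ii)] the hamiltonian $H=-d^2+u$ is bounded below on
$C_c^\infty({\mathbb R})$, uniformly on each box;
\item[(iii)] for each $m$, at the $m$th critical point $u=z^{1/m}+O(z^{-2})$ as
$z\to+\infty$.
\end{itemize}
The error allowed in (iii) is of the size of the torus term. No growth condition or
asymptotic form is imposed at $z\to-\infty$.

To label these functions put $\kappa=\sqrt{-E}$, with $\re\kappa>0$ off the positive
axis, and
\begin{equation}
\theta=\kappa\Big(z-\sum_kt_kE^k\Big).
\end{equation}
A {\em wavefunction} of $H$ at $t$ will mean a solution of $H\psi=E\psi$, square
integrable at $z=+\infty$, with two further properties. First, $\psi$ and $\psi'$
are real entire functions of $E$ of finite order with no common zero. Second, for
each $z$,
\begin{equation}
\psi=(2\kappa)^{-1/2}e^{-\theta}\,(1+o(1)) \label{wave}
\end{equation}
as $E\to\infty$ on every ray other than the positive axis. There is at most one
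wavefunction, since the ratio of two is the exponential of a polynomial and tends
to 1. Its spectral measure $dN$ is defined by
\begin{equation}
\int|f|^2dz=\frac1{2\pi}\int|\hat f(E)|^2\,dN(E),\qquad
\hat f(E)=\int f\psi\,dz,\qquad f\in C_c^\infty . \label{pars}
\end{equation}
We call a function $N$ {\em admissible} if it is non-decreasing and
right-continuous, vanishes near $E=-\infty$, and satisfies
\begin{equation}
N(E)=E+{\rm const}+O(E^{-j})\quad\mbox{for every $j$},\qquad E\to+\infty .
\label{adm}
\end{equation}
The simplest example is $N_*=\max(E,0)$. The result is the following.

{\em The stable completions are in one-to-one correspondence with the admissible
functions. At every $t\in{\cal T}$ the completion $u_N$ belonging to $N$ has the
full genus expansion, has a wavefunction with spectral measure $dN$, and obeys the
string equation}
\begin{equation}
\pi{\cal R}=\int\psi(z,E)^2\,\partial_E^2N\,dE . \label{string}
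\end{equation}
Here $\int\varphi\,\partial_E^2N\,dE$ stands for
$\varphi(0)-\int\partial_E\varphi\,d(N-N_*)$, and integrals against $d(N-N_*)$ are
improper at $+\infty$. With a star marking the quantities that belong to $N_*$, the
completion is
\begin{equation}
u_N=u_*-2d^2\log\det(1+F_z),\qquad
F(z,y)=\frac1{2\pi}\int\psi_*(z,E)\psi_*(y,E)\,d(N-N_*), \label{det}
\end{equation}
where $F_z$ is the operator with kernel $F$ on $L^2(z,\infty)$.

As a first example take $N=\max(E-\sigma,0)$. Then (\ref{string}) says that
$\pi{\cal R}$ is the square of a solution at energy $\sigma$. This gives
(\ref{djm}) with the explicit factor $u$ replaced by $u-\sigma$, the equation of a
wall at $\sigma$. When only $t_1$ is present and $dN$ has a smooth density,
(\ref{string}) is of the integro-differential Painlev\'e II type met in
\cite{acq,ccr}.

The part played by scaling can now be seen exactly. Under
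$u\to\lambda u(\lambda^{1/2}z,\lambda^{k+1/2}t_k)$ the wavefunction becomes
$\lambda^{-1/4}\psi(\lambda^{1/2}z,\lambda^{k+1/2}t_k,E/\lambda)$, so $N(E)$ becomes
$\lambda N(E/\lambda)$. If $u$ is invariant for a single $\lambda>1$, then
$N(E)=\lambda^{-j}N(\lambda^jE)$ for all $j$, and letting $j\to\infty$ gives
$N=N_*$. Thus {\em the DJM solution is the only stable completion with even a
discrete scale invariance.}

Without that symmetry the ambiguity is a whole function. We show at the end that
{\em for any $t$ and any real $q\in C_c^\infty$, the function $u_*+q$ is the value at
$t$ of a stable completion.} The spectrum need not be continuous either. The choice
$N=\log\lfloor e^E\rfloor$ for $E\geq0$, with $N=0$ otherwise, gives a solution of
all the flows whose hamiltonian has exactly the levels $\log2,\log3,\ldots$ at every
$t$.

The flows are nevertheless restrictive. The susceptibility at one value of $t$, say
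that of pure gravity, determines $N$ and hence the susceptibility at all others.
Also, by (\ref{adm}),
\begin{equation}
\mbox{for each $j$, the support of $dN$ meets $[E,E+E^{-j}]$ for all large $E$.}
\label{dense}
\end{equation}
A potential bounded below by a positive power of $|z|$ at both ends has only
polynomially many levels below $E$, and a potential tending to $-\infty$ violates
(ii). So {\em no stable completion is asymptotic to $c|z|^\epsilon$ as
$z\to-\infty$, for any $c\neq0$, $\epsilon>0$ and $t$.} The stochastic stabilisation
\cite{mp} is reported in \cite{djm} to have $u\propto\sqrt{-z}$, and is excluded
there by means of (\ref{djm}). We see that no number of new scales can reconcile
this behaviour with a stable solution of the flows.

In the language of the Dyson gas, $dN$ is the measure with which each eigenvalue is
integrated. Suppose $dN=w\,dN_*$, with $w-1$ bounded and of compact support. By
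$\det(1+AB)=\det(1+BA)$, the determinant in (\ref{det}) is the average of
$\prod_iw(E_i)$ in the determinantal gas on $E>0$ with projection kernel
$\frac1{2\pi}\int_z^\infty\psi_*(y,E)\psi_*(y,\tilde E)\,dy$. The result says that
changing the one-eigenvalue measure is the only freedom, and (\ref{adm}) says how
far it may be changed.

The derivation has six steps, marked (A)--(F). The first two construct $u_N$, and
the other four show that there is nothing else. We need the following standard facts
about a smooth real $u$ for which $H$ is bounded below on $C_c^\infty$. The operator
is essentially self-adjoint \cite{esa}. Hence for non-real $E$ there is, up to a
factor, just one solution square integrable at each end, the Weyl solution. If a
wavefunction exists, there is a unique measure $dN$ for which $f\mapsto\hat f$ is
unitary onto $L^2(dN/2\pi)$ and turns $H$ into multiplication by $E$
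\cite[Sect.~3]{kst}. Since $\widehat{Hf}=E\hat f$ on the core $C_c^\infty$, this
measure is characterised by (\ref{pars}). Let $\chi$ be the Weyl solution at
$-\infty$ with $\psi\chi'-\psi'\chi=1$. The diagonal Green function $G=\psi\chi$ is
a Herglotz function of $E$, that is, it preserves the upper half plane, and its
measure is $\psi^2dN/2\pi$ \cite[Sect.~3]{kst}. The functions $\psi'/\psi$ and
$-\chi'/\chi$ are also Herglotz, and their sum is $-1/G$. Below, $c$ and $C$ are
positive constants which may change from line to line.

\medskip
(A) {\em There is a stable completion $u_*$ which has spectral measure $dN_*$ and
the full genus expansion at every $t$.}
We adapt the Riemann--Hilbert method of refs.~\cite{cv,iko,cik}, keeping the
estimates uniform on a box. Let $\alpha=\pi/(2n+1)$, let $e_{12},e_{21}$ be matrix
units, and put
\[
M(\kappa)=\frac1{\sqrt{2\kappa}}
\begin{pmatrix}1&1\\-\kappa&\kappa\end{pmatrix},\qquad
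J=-\kappa M\sigma_3M^{-1}=\begin{pmatrix}0&1\\-E&0\end{pmatrix}.
\]
We look for a $2\times2$ matrix $\Psi(E)$ such that
$\Psi_0=\Psi\,(1+\frac1{2\pi}\log(-E)\,e_{12})$ is entire. The upper and lower
boundary values on the positive axis then obey $\Psi_+=\Psi_-(1+ie_{12})$. Choose
$v>0$. Let $\Phi=\Psi(1\pm ie_{21})$ in the two `lenses' $0<\pm\arg(E-v)<\alpha$,
and $\Phi=\Psi$ elsewhere. At infinity we require
\begin{equation}
\Phi=Y(E)M(\kappa)e^{-\theta\sigma_3},\qquad Y=1+O(1/E). \label{norm}
\end{equation}
For $\vartheta=|\arg E|\leq\alpha$ and large $|E|$ we have
\begin{equation}
\re\theta=z|E|^{1/2}\sin\tfrac\vartheta2
-\sum_kt_k|E|^{k+1/2}\sin(k+\tfrac12)\vartheta\leq-c\,\vartheta|E|^{3/2},
\label{sign}
\end{equation}
uniformly on the box and for bounded $z$. In particular (\ref{norm}) does not depend
on $v$ or on the box containing $t$.

Take $v=1$ and redefine $Y$ to be $\Psi_0$ in $|E|<2$. Then $Y$ jumps only on the
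circle $|E|=2$ and on the two non-real edges of the lenses outside it. The jumps are
piecewise analytic with unit determinant, have cyclic product 1 at each junction,
and approach 1 faster than any power of $E$. Such a problem is equivalent to a
singular integral equation which is Fredholm of index zero, and it is solvable if
the homogeneous problem, with $Y=O(1/E)$, has only the zero solution \cite{zhou}.

Let $(f,h)$ be a row of $\Psi$ for the homogeneous problem. Then $f$ is entire and
$h_+-h_-=if$. By (\ref{sign}), both $fe^\theta$ and $he^{-\theta}$ are
$O(|E|^{-3/4})$. Integrating $h(E)\overline{f(\bar E)}$ around the cut gives
$\int_0^\infty|f|^2dE=0$, so $f=0$ and $h$ is entire. As $\theta$ is an odd
polynomial in $\kappa$, the function $\eta(\kappa)=h(-\kappa^2)e^{-\theta(\kappa)}$
is entire. It is bounded for $\re\kappa\geq0$, and
$\eta(-\kappa)=e^{2\theta(\kappa)}\eta(\kappa)$. By (\ref{sign}) it is therefore
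bounded in the half plane $|\arg\kappa-\alpha/2|\leq\pi/2$, and is
$O(e^{-c|\kappa|^3})$ on the ray $\arg\kappa=(\pi+\alpha)/2$. For a non-zero bounded
analytic function, $\log|\eta|/(1+|\kappa|^2)$ is integrable along the boundary of
the half plane. Hence $h=0$.

So $\Psi$ exists for all real $z$ and all $t$ in the box. By Liouville's theorem it
has unit determinant and is unique, whence $\overline{\Psi(\bar E)}=\Psi(E)$. The
jumps, with any power of $E$ as a weight, are smooth in $(z,t)$ up to the boundary
of the box. Therefore $Y$ is smooth too, and has a complete expansion in $1/E$ which
may be differentiated.

Let $(\psi_*,\chi_*)$ be the first row of $\Psi$, and let $\beta$ be the coefficient
of $1/E$ in $Y_{12}$. The matrix $\Psi'\Psi^{-1}$ is entire, so it is the polynomial
part of $YJY^{-1}$. Its first row is $(-\beta,1)$ and its second is $(r-E,\beta)$,
with $r$ independent of $E$. Thus $\psi_*$ and $\chi_*$ solve a Schr\"odinger
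equation and have unit Wronskian. Substituting
\begin{equation}
\psi_*=(2\kappa)^{-1/2}e^{-\theta}(1+\beta/\kappa+\cdots) \label{beta}
\end{equation}
shows that the potential is the real function $u_*=-2\beta'$. Outside the lenses
$(YJY^{-1})_{12}=2\kappa G$, where $G=\psi_*\chi_*$ obeys
$(G')^2-2GG''+4(u_*-E)G^2=1$. This equation fixes the expansion of $2\kappa G$ to be
\cite{gd}
\[
{\cal G}=\tfrac12\sum_{j\geq0}R_jE^{-j}.
\]
If $\partial$ is a derivative in $t_k$ or $E$, constancy of the Wronskian gives
$\partial\psi_*=b\psi_*'-\frac12b'\psi_*$ with $b=(\partial\Psi\,\Psi^{-1})_{12}$.
For $t_k$ this $b$ is entire, and by (\ref{norm}) it is the polynomial part of
$-E^k{\cal G}$. Thus $\psi_*$ obeys
\begin{equation}
\frac{\partial\psi}{\partial t_k}=b_k\psi'-\tfrac12b_k'\psi=B_k\psi,\qquad
b_k=-\tfrac12\sum_{j=0}^kR_jE^{k-j}. \label{lax}
\end{equation}
Here $B_k=-\frac12\sum_{j\leq k}(R_jd-\frac12R_j')H^{k-j}$ is the usual
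skew-symmetric Lax operator, with $[B_k,H]=-R_{k+1}'$. Compatibility of (\ref{lax})
with $H\psi=E\psi$ is equivalent to (\ref{flow}), so (i) holds.

For the $E$ derivative, $b$ is analytic except for a simple pole at $E=0$ with
residue $-\psi_*(z,0)^2/2\pi$. At infinity it equals
$\kappa^{-1}(\partial_E\theta)\,{\cal G}+O(E^{-2})$. Hence
\begin{equation}
\partial_E\psi_*=b\psi_*'-\tfrac12b'\psi_*,\qquad
b=\sum_k(k+\tfrac12)t_kb_{k-1}-\frac{\cal R}{2E},\qquad
\pi{\cal R}=\psi_*(z,0)^2 . \label{Eeq}
\end{equation}
The last relation shows that $u_*$ solves (\ref{djm}).

Next we let $z\to+\infty$ and use steepest descent \cite{dz}. Take $v=a$ and put
$E=a\xi$, $\Lambda=z\sqrt a$ and
\[
g=\int_E^a\sqrt{s-E}\,dZ(s)=\Lambda(1-\xi)^{3/2}Q(\xi).
\]
Then $g'=\sqrt{a-E}$. Splitting the integral at $s=0$ gives
$g=\theta+\gamma/\kappa+O(\kappa^{-3})$, where $\gamma=\frac12\int_0^as\,dZ$ and so
$2\gamma'=a$. Write $Z(a\xi)=z\sum c_k\xi^k$. The $c_k$ sum to one, are non-negative
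for $k\geq m$, and are $O(1/a)$ for $k<m$. For large $z$ the polynomial
\[
Q(\xi)=\sum_kkc_k\int_0^1\big(\xi+s(1-\xi)\big)^{k-1}\sqrt s\,ds
\]
therefore has bounded coefficients and exceeds $1/2$ on $[0,1]$. Its Taylor
coefficients at $\xi=1$ are non-negative, because all derivatives of $Z$ at $a$ are.
Fix small discs about $\xi=0$ and $\xi=1$. It follows that $\re g\geq c\Lambda$ in
the first disc and on the interval between the two. On the non-real edges of the
lenses, outside the second disc, $\re g\leq-c\Lambda|\xi|^{3/2}$.

Define $X(\xi)$ by
\begin{equation}
\Phi=(1-\gamma e_{21})\,a^{-\sigma_3/4}\,X\,\Pi\,e^{-g\sigma_3}. \label{X}
\end{equation}
Outside the discs we take $\Pi=M(\sqrt{1-\xi})$. In the disc about 0 this is
multiplied on the right by $1-\frac1{2\pi}e^{-2g}\log(-\xi)e_{12}$. In the disc
about 1 we take $\Pi=(\zeta/(1-\xi))^{\sigma_3/4}A(\zeta)e^{g\sigma_3}$, where
$\zeta=(3g/2)^{2/3}$. For $\pm\im\xi>0$, $A$ is the Wronskian matrix of
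$\sqrt{2\pi}\,{\rm Ai}(\zeta)$ and $\sqrt{\pi/2}\,({\rm Bi}\pm i{\rm Ai})(\zeta)$,
multiplied on the right by $1\pm ie_{21}$ in the lenses.

Then $X\to1$ at infinity, and $X$ is analytic inside the discs and across $\xi>1$.
By the Airy asymptotics its jump on the circle about 1 is $1+O(1/\Lambda)$, with a
complete expansion in $1/\Lambda$ whose coefficients are analytic in the $c_k$. Its
other jumps are $1+O(e^{-c\Lambda(1+|\xi|)})$. These estimates survive any number of
applications of $z\,d/dz$, which produce bounded functions from $c_k$, $\log a$ and
$\log\Lambda$. The Neumann series for the singular integral equation gives
$X=1+O(\Lambda^{-1}(1+|\xi|)^{-1})$. The coefficient $X^{(1)}$ of $1/\xi$ in $X$ is
$O(1/\Lambda)$, as are its images under powers of $z\,d/dz$. Comparison with
(\ref{beta}) gives $\beta=-\gamma+\sqrt a\,X^{(1)}_{12}$, so that, uniformly on the
box,
\begin{equation}
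d^j(u_*-a)=O(z^{-2-j}),\qquad j\geq0 . \label{ustar}
\end{equation}
This includes (iii).

We also read off the wavefunction from (\ref{X}) for large $z$. For real $E$ write
$g_+=\omega+i\phi$. Thus $\omega=0$ and $\phi'=-\sqrt{E-a}$ when $E>a$, and $\omega$
is non-decreasing in $z$. We find
\begin{align}
&\psi_*=2^{-1/2}(a-E)^{-1/4}e^{-g}\,(1+O(1/\Lambda)) && (|E|\leq C),
\label{b1}\\
&|\psi_*|\leq Cz^{1/6}e^{-\omega},\qquad |\chi_{*+}|\leq Cz^{1/6}e^{\omega}
 && (E\geq1), \label{b2}\\
&\psi_*=\sqrt2\,(E-a)^{-1/4}\,[\cos(\phi-\pi/4)+O(1/\Lambda)] && (E\geq3a/2).
\label{b3}
\end{align}
The factor $z^{1/6}$ bounds the height $a^{-1/4}\Lambda^{1/6}$ of the Airy peak. At
a fixed $t$ with last entry $t_m$, the expansion of $X^{(1)}$ gives $u_*$ a complete,
differentiable expansion in powers of $z^{-1/2m}$. By (\ref{Eeq}) and (\ref{b1}),
${\cal R}$ is exponentially small, so this is the genus expansion. Equations
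(\ref{norm}), (\ref{sign}) and (\ref{b1}) show that $\psi_*$ is a wavefunction.

One more bound is needed. For any $z_0,E_0,j$ and any product $D$ of derivatives in
$z$, $t$ and $E$, there is a $C$ such that, on the box,
\begin{equation}
|D\psi_*|\leq C(1+|z|)^{-j}(1+|E|)^C,\qquad z\geq z_0,\quad E\geq-E_0. \label{b4}
\end{equation}
For bounded $E$ this follows from (\ref{b1}), (\ref{lax}) and Cauchy's estimate. For
$E\geq1$, equations (\ref{lax}), (\ref{Eeq}) and (\ref{ustar}) express $D\psi_*$
through $\psi_*$ and $\psi_*'$ with polynomially bounded coefficients. For bounded
$z$ we then use (\ref{norm}). For large $z$, (\ref{X}) bounds both functions by
$e^{-\omega}$ times a polynomial in $z$ and $E$. If $E\leq a/2$ then $\omega\geq cz$,
and otherwise $z\leq CE^n$. Either case gives (\ref{b4}).

To find the measure, take a real $f\in C_c^\infty$ and let $I(E)=(f,Gf)$, where $G$
now has the kernel $\psi_*(\max(z,y))\chi_*(\min(z,y))$. By (\ref{norm}) and
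(\ref{sign}) this kernel is $O(|E|^{-1/2})$ on the support of $f$, uniformly in
$\arg E$. Since $G(H_*-E)f=f$, we get $I=-\|f\|^2/E+O(|E|^{-3/2})$. The jump of $I$
is $i\hat f^2$, so Cauchy's formula gives
\[
I(E)=\frac1{2\pi}\int_0^\infty\frac{\hat f(s)^2\,ds}{s-E}.
\]
Letting $E\to-\infty$ yields (\ref{pars}) with $N=N_*$, and then $H_*\geq0$ because
$\widehat{Hf}=E\hat f$. The formula also identifies $G$ with the resolvent, so
$\chi_*$ is the Weyl solution at $-\infty$. This proves (A).

\medskip
(B) {\em For admissible $N$, formula (\ref{det}) defines a stable completion which
has spectral measure $dN$ and the full genus expansion at every $t$.}
We use the Gelfand--Levitan equation and the dressing method \cite{zs}. Call a
smooth function of $z$, or of $z$ and $y$, {\em rapid} if it and all its derivatives,
including those in $t$, fall faster than any power on each region $z,y\geq z_0$,
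uniformly on boxes. A {\em Volterra} operator will mean
$f\mapsto\int_z^\infty V(z,y)f(y)dy$ with a rapid kernel.

Integrate by parts once in $E$ and use (\ref{adm}) and (\ref{b4}). This shows that
the integral defining $F$ converges with all its derivatives and that $F$ is rapid.
By (\ref{lax}) and the skew symmetry of $B_k$, the operator $F$ commutes with $H_*$
and with $\partial_{t_k}-B_k[u_*]$. For $h\in L^2(z,\infty)$ put
$\hat h_*=\int h\psi_*dy$. Then (A) gives
\begin{equation}
(h,(1+F_z)h)=\frac1{2\pi}\int|\hat h_*|^2\,dN . \label{pos}
\end{equation}
The function $\hat h_*$ is entire. It has finite order, by the Schwarz inequality and
the identity
\begin{equation}
\int_z^\infty|\psi|^2dy=\frac{\im(\bar\psi\psi')}{\im E}, \label{green}
\end{equation}
whose right side is a divided difference of entire functions of finite order. If
(\ref{pos}) vanishes, then by (\ref{dense}) $\hat h_*$ has more zeros than Jensen's
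formula allows, so $\hat h_*=0$ and $h=0$. As $F_z$ is of trace class, $1+F_z$ is
invertible with positive determinant for every real $z$. The equation
\begin{equation}
K(z,y)+F(z,y)+\int_z^\infty K(z,s)F(s,y)\,ds=0,\qquad y\geq z, \label{gl}
\end{equation}
thus has a unique solution, and it is rapid. Let $W=1+K$, with $K$ the corresponding
Volterra operator. Then $W^{-1}-1$ is Volterra too, and (\ref{gl}) says that
$W(1+F)=1+L$, where the kernel of $L$ vanishes for $y>z$.

Let ${\cal D}_*$ be $H_*$ or $\partial_{t_k}-B_k[u_*]$. Integration by parts gives
$W{\cal D}_*W^{-1}={\cal D}+V$, where $V$ is Volterra and ${\cal D}-{\cal D}_*$ is a
differential operator in $z$ with rapid coefficients. Since ${\cal D}_*$ commutes
with $F$,
\[
VW(1+F)=(1+L){\cal D}_*-{\cal D}(1+L).
\]
The kernel of the right side vanishes for $y>z$. So the kernel of $VW$ solves the
homogeneous form of (\ref{gl}), and $V=0$. For ${\cal D}_*=H_*$ one finds
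${\cal D}=H$ with $u=u_*-2K(z,z)'$. This is (\ref{det}), by the familiar identity
$K(z,z)=d\log\det(1+F_z)$. Hence $u-u_*$ is rapid, and $u$ has the genus expansion.

In the other case ${\cal D}=\partial_{t_k}-\tilde B$ commutes with $H$. We use the
following remark.
\begin{equation}
\parbox{0.8\textwidth}{A differential operator with rapid coefficients, whose
commutator with $H$ is a multiplication operator, is zero.} \label{remark}
\end{equation}
Indeed a leading term $f\,d^j$ contributes $2f'd^{j+1}$ to the commutator, so $f$ is
constant and must vanish. Applied to $\tilde B-B_k[u]$, the remark gives
$\tilde B=B_k[u]$ and hence (\ref{flow}).

Finally let $\psi=W\psi_*$. It solves $H\psi=E\psi$, and $\psi/\psi_*\to1$ as
$z\to+\infty$ by (\ref{b1}). By (C) below it is the wavefunction. The operator
$W(1+F)W^\dagger-1=(1+L)W^\dagger-1$ is symmetric and has a kernel vanishing for
$y>z$, so it is zero. Putting $h=W^\dagger f$ in (\ref{pos}) gives (\ref{pars}).
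Hence $H$ is bounded below by the bottom of the support of $dN$, and (B) is proved.

\medskip
(C) {\em If $u$ is smooth and real, and $q=u-u_*(\cdot,t)$ is integrable at
$+\infty$, then $H$ has a wavefunction at $t$. It is the solution with
$\psi/\psi_*\to1$ as $z\to+\infty$.}
We solve
\begin{equation}
\psi(z)=\psi_*(z)+\int_z^\infty[\psi_*(z)\chi_*(y)-\chi_*(z)\psi_*(y)]\,
q(y)\psi(y)\,dy . \label{volt}
\end{equation}
For $h=\psi/\psi_*$ this reads $h(z)=1+\int_z^\infty\Gamma_z(y)q(y)h(y)dy$, where
$\Gamma_z$ is the diagonal Green function of $H_*$ on $(z,\infty)$ with a Dirichlet
condition. Suppose $u_*\geq\ell$ on that interval. For real $E<\ell$ the maximum
principle gives $0\leq\Gamma_z\leq\frac12(\ell-E)^{-1/2}$. The spectral
representation of $\Gamma_z$ then gives $|\Gamma_z|\leq C_\epsilon|E-\ell|^{-1/2}$
for $|\arg(E-\ell)|\geq\epsilon$. Iteration yields $h=1+O(|E|^{-1/2})$ along rays,
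which is (\ref{wave}).

For $|E|\leq r$ we may take $\ell=2r+1$ beyond a point $z_r$ which grows polynomially
with $r$. There $h$ is analytic in $E$, is bounded independently of $r$, and tends
to 1 as $z\to+\infty$. So $\psi$ is real, entire, non-trivial and square integrable
at $+\infty$. Apply Gronwall's inequality to $\psi_*$ from a fixed $z$ out to
$z_r+1$, and then to $\psi$ on the way back. This bounds $\psi$ and $\psi'$ by
$\exp(Cr^C)$ and proves (C).

\medskip
(D) {\em Let $u$ satisfy (i) and (ii). If a wavefunction exists at one $t$, then it
exists at every $t$, and $N$ does not depend on $t$.}
It is enough to move along a segment in a box, parametrised by $s=t_k$. On it
$H\geq-E_0$ for some $E_0\geq0$. Write $b=b_k$, and let $\mu(z,s,E)$ be the
logarithmic derivative of the Weyl solution at $+\infty$. We claim that it obeys the
Riccati form of (\ref{lax}):
\begin{equation}
\partial_s\mu={\cal F}(\mu)=b(u-E-\mu^2)+b'\mu-\tfrac12b'' . \label{ric}
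\end{equation}
Such an evolution is known under conditions on $u$ at infinity \cite{ryb}. Having
none, we use the exponential locality of Weyl functions which underlies the local
Borg--Marchenko theorem \cite{sim}.

Let $\eta_l$ be the solution with $\eta_l(l)=0$ and $\eta_l'(l)=-1$, and put
$\mu_l=\eta_l'/\eta_l$. For $l>z$ both $\mu_l$ and $\mu$ are Herglotz and analytic
off $[-E_0,\infty)$. Also $\mu_l\to\mu$ as $l\to\infty$, so $\mu$ is measurable in
$s$. For real $E<-E_0$ no solution has two zeros and the Weyl solution has none, so
Sturm comparison gives $\mu_{z+1}(z)\leq\mu(z)\leq\mu_{z-1}(z)$. Thus at each such
$E$, $\mu$ is locally bounded in $(z,s)$. Bounds at two such energies control the
Herglotz representation, and give
\begin{equation}
|\mu|+|\mu_l|\leq C(1+|E|)^2/\,{\rm dist}(E,[-E_0,\infty)) \label{poly}
\end{equation}
uniformly in $s$. In particular $\mu$ and $\mu_l$ are polynomially bounded in the
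half plane $\re\kappa\geq\kappa_0=\sqrt{E_0+1}$.

The function $\partial_s\eta_l-b\eta_l'+\frac12b'\eta_l$ solves the Schr\"odinger
equation, because of (\ref{flow}). Evaluate at $l$ the Wronskians of $\eta_l$ with
this function and with the Weyl solution. The result is
\begin{equation}
\partial_s\mu_l-{\cal F}(\mu_l)=\frac{b(l)}{\eta_l(z)^2},\qquad
\mu-\mu_l=\frac1{\eta_l(z)}\exp\int_z^l\mu\,dy . \label{defect}
\end{equation}
As $\kappa\to+\infty$ we have $\eta_l(z)\geq c\,e^{(l-z)\kappa}/\kappa$. The
exponential in (\ref{defect}) stays bounded, because $\mu$ increases with $E$. Both
expressions are therefore $O(e^{-\tau\kappa})$ for any $\tau<l-z$, uniformly in $s$.

Now suppose a function is analytic and bounded by $C|\kappa|^j$ in
$\re\kappa\geq\kappa_0$, and is $O(e^{-\tau\kappa})$ on the real axis. The
Phragm\'en--Lindel\"of theorem, applied in each quadrant and then in the half plane,
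bounds it by $C|\kappa|^je^{-\tau(\re\kappa-\kappa_0)}$ with the same $C$. This
applies to $\mu(s_2)-\mu(s_1)-\int_{s_1}^{s_2}{\cal F}(\mu)ds$ for every $\tau$,
since $l$ is arbitrary. That function therefore vanishes, and by analytic
continuation (\ref{ric}) holds for all $E$ off $[-E_0,\infty)$.

The same theorem shows that $\mu-\mu_l$ is exponentially small along rays. So $\mu$
has the ordinary WKB expansion of $\mu_l$ on the finite interval $[z,l]$, namely
$\mu\sim({\cal G}'-2\kappa)/2{\cal G}$, uniformly in $s$. Since
$b=-E^k{\cal G}+O(1/E)$, it follows that
\begin{equation}
b\mu-\tfrac12b'=\kappa E^k+O(1/\kappa)=-\partial_s\theta+O(1/\kappa).
\label{phase}
\end{equation}
By reflection, (\ref{ric}) and the corresponding WKB expansion also hold for the Weyl
solution at $-\infty$. In particular $G\sim1/2\kappa$ along rays; this last fact uses
only smoothness and the lower bound on $H$.

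Propagate the wavefunction from $s_1$ to $s_2$ by (\ref{lax}). At fixed $z$ the
column $(\psi,\psi')$ is multiplied by a matrix $U(E)$ which is real, entire, of
finite order and of unit determinant. By (\ref{ric}) the propagated solution has
logarithmic derivative $\mu$, and
$\psi(s_2)=\psi(s_1)\exp\int(b\mu-\frac12b')ds$. Hence it is square integrable at
$+\infty$ for non-real $E$, and for real $E$ as well by (\ref{green}) and Fatou's
lemma. By (\ref{phase}) it satisfies (\ref{wave}), so it is the wavefunction at
$s_2$. Likewise $U$ carries $\chi(s_1)$ into $\chi(s_2)$.

For any two hamiltonians with wavefunctions define
$\Delta=\psi_1\chi_2-\psi_2\chi_1$. Near a real interval,
$\psi_1\psi_2\Delta=\psi_1^2G_2-\psi_2^2G_1$ differs by an analytic function from
the Cauchy transform of $\psi_1^2\psi_2^2\,d(N_2-N_1)/2\pi$ over that interval. Hence
\begin{equation}
N_1=N_2\quad\Longleftrightarrow\quad
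\psi_1\psi_2\Delta\mbox{ is entire for every }z . \label{crit}
\end{equation}
For the two ends of our segment $\Delta=U_{12}$, which is entire. This proves (D).

\medskip
(E) {\em Two smooth real potentials whose hamiltonians are bounded below, and which
have wavefunctions at the same $t$ with the same $N$, are equal.}
The argument is that of Bennewitz \cite{ben}, as adapted in \cite{kst,et}. By
(\ref{crit}), $\psi_1\psi_2\Delta$ is entire. It is bounded by
$C\exp(|E|^C)/|\im E|$, so averaging the logarithm of its modulus over unit circles
shows that it has finite order.

The zeros of $\psi_1$ are poles of the Herglotz function $\psi_1'/\psi_1$, and so are
real and simple. At height $\epsilon$ above one of them
$\im(-1/G_1)\geq c/\epsilon$, so $\chi_1=G_1/\psi_1$ stays bounded. The same holds
for $\chi_2$ at a zero of $\psi_2$, and at any other real point
$\chi_1$ and $\chi_2$ are $O(1/\epsilon)$. Thus $\Delta$ has no poles, and it is
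entire of finite order. By (\ref{wave}),
$\Delta=(\psi_1/\psi_2)G_2-(\psi_2/\psi_1)G_1$ tends to zero on every non-real ray,
so $\Delta=0$ by Phragm\'en--Lindel\"of. Differentiating
$\chi_1/\psi_1=\chi_2/\psi_2$ gives $\psi_1^2=\psi_2^2$, and hence $u_1=u_2$.

\medskip
(F) {\em A stable completion has a $t$-independent spectral measure, and its $N$ is
admissible.}
By (iii) and (\ref{ustar}), $q=u-u_*=O(z^{-2})$ at each critical point. So (C) and
(D) give a single $N$, which vanishes near $-\infty$ by (ii). We now test it at the
$m$th critical point, which resolves finer structure in $N$ the larger $m$ is. Take
$m\geq4$.

Insert (\ref{b2}) in (\ref{volt}) and use the monotonicity of $\omega$. The resulting
equation for $z^{-1/6}e^\omega\psi$ has a bounded source and a kernel bounded by
$Cy^{1/3}|q(y)|\leq Cy^{-5/3}$. Iterating it gives
\begin{equation}
|\psi-\psi_*|\leq Cz^{-1/2}\qquad\mbox{for large $z$, uniformly in }E\geq1.
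\label{close}
\end{equation}
Let $x$ be large, and put $v=x^{1/m}$ and $\epsilon=\sqrt{v/x}$. Let $h$ be a fixed
real bump function, rescaled to have unit norm and support in $[x,x+\sqrt x]$. On
this interval $a-v$ and $u-v$ are $O(v/\sqrt x)$. For $2v\leq E\leq4v$, equations
(\ref{b3}) and (\ref{close}) give
$\psi^2=(E-a)^{-1/2}(1+\sin2\phi)+O(x^{-1/2})$ there. After one integration by parts
in the oscillating term,
\begin{equation}
\rho(E)\equiv\int h^2\psi^2dz=(E-v)^{-1/2}(1+O(\epsilon)). \label{rho}
\end{equation}

We compare this with a count of states by wave packets, in the manner of \cite{ber}.
The state $f_p=he^{ipz}$ has the spectral probability measure
$d\nu_p=|\hat f_p|^2dN/2\pi$. By Plancherel's theorem in $p$,
\[
S(E)\equiv\int_{(-\infty,E]}\rho\,dN=\int\nu_p\big((-\infty,E]\big)\,dp .
\]
Moreover $\|(H-p^2-v)f_p\|\leq C(|p|+v)/\sqrt x$. With $p_0=\sqrt{E-v}\geq\sqrt v$,
Chebyshev's inequality shows that $\nu_p((-\infty,E])$ differs from the indicator of
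$|p|\leq p_0$ by at most $\min(1,C\epsilon^2/(|p|-p_0)^2)$. Therefore
\begin{equation}
S(E)=2\sqrt{E-v}+O(\epsilon),\qquad 2v\leq E\leq4v. \label{weyl}
\end{equation}
Since $dS$ is positive, (\ref{rho}), (\ref{weyl}) and an integration by parts give
\[
N(E)-N(2v)=(1+O(\epsilon))\int_{(2v,E]}\sqrt{s-v}\,dS(s)=E-2v+O(v^{(3-m)/2}).
\]
Summing over dyadic intervals, $N(E)-E$ tends to a constant with error
$O(E^{(3-m)/2})$. The same $N$ serves for every $m$, so (\ref{adm}) holds and (F) is
proved.

\medskip
The correspondence now follows. Given a stable completion $u$, (F) supplies an
admissible $N$, and (B) and (E) show that $u=u_N$ at every $t$. Different $N$ give
different completions, because $dN$ is the spectral measure of $u_N$.

Let us now derive the string equation, which measures the failure of translation
invariance in $E$. Put $P[u]=\sum_k(k+\frac12)t_kB_{k-1}[u]$. This operator is
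skew-symmetric and $[H,P]=1+{\cal R}'$. For a Volterra operator $V$, integration by
parts shows that $[H,V]$ is $2V(z,z)'$ plus the Volterra operator with kernel
$(H_z-H_y)V$. With $\psi_0=\psi_*(\cdot,0)$ we have
$\psi_0\psi_*'-\psi_0'\psi_*=E\int_z^\infty\psi_0\psi_*dy$. So (\ref{Eeq}) becomes
\[
\partial_E\psi_*=(P[u_*]-V_*)\psi_*,\qquad
V_*(z,y)=\frac{\psi_0(z)\psi_0(y)}{2\pi},\qquad [H_*,P[u_*]-V_*]=1 .
\]
Conjugating with $W$ gives $\partial_E\psi=(\tilde P-V)\psi$ and
$[H,\tilde P-V]=1$. Here $V$ is Volterra and $\tilde P-P[u]$ is a differential
operator with rapid coefficients. The differential part of the commutation relation
is $[H,\tilde P]=1+2V(z,z)'$, so $\tilde P=P[u]$ by (\ref{remark}). Then
${\cal R}=2V(z,z)$, both sides vanishing at $+\infty$.

To find $V$, take real $f,h\in C_c^\infty$. By (\ref{pars}) and the skew symmetry
of $P$,
\[
\frac1{2\pi}\int\partial_E(\hat f\hat h)\,dN=-(f,(V+V^\dagger)h).
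\]
The product $\hat f\hat h$ vanishes as $E\to+\infty$, by (\ref{b4}) and
$\hat f=E^{-j}\widehat{H^jf}$. So the left side equals
$-\frac1{2\pi}\int\hat f\hat h\,\partial_E^2N\,dE$, and
\[
V(z,y)=\frac1{2\pi}\int\psi(z,E)\psi(y,E)\,\partial_E^2N\,dE,\qquad y\geq z .
\]
The integral converges locally uniformly by (\ref{adm}) and (\ref{b4}). Setting
$y=z$ gives (\ref{string}).

We finally justify the statement that $u_*+q$ extends to a stable completion for any
real $q\in C_c^\infty$. Its hamiltonian is bounded below and has a wavefunction by
(C). By (B) and (E) we need only check (\ref{adm}). For $E>0$ the solutions
$\chi_{*\pm}$ are independent and complex conjugate, and to the right of the support
of $q$ we have $\psi=\psi_*=2\,\im\chi_{*+}$. To its left
$\psi=2\,\im(\bar w\chi_{*+})$, where $w=\psi\chi_{*+}'-\psi'\chi_{*+}\neq0$. There
$G_+=\psi\chi_{*+}/w$, so $\im G_+=\psi^2/2|w|^2$ and $dN=dE/|w|^2$.

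By (\ref{norm}), $\chi_{*+}$ is a single WKB wave to all orders in $1/\kappa$.
Continued through the smooth potential $u_*+q$ over a finite interval, it remains a
single WKB wave to all orders. It thus emerges on the left as
$A_1\chi_{*+}+A_2\chi_{*-}$ with $A_2=O(E^{-j})$ for every $j$. Constancy of the
Wronskian gives $|A_1|^2-|A_2|^2=1$. Hence $|w|=|A_1-\bar A_2|=1+O(E^{-j})$ for every
$j$, and $N$ is admissible.

The scope of the classification is set by (i)--(iii). It concerns families obeying
all the flows, so the uniqueness found for the DJM solution is uniqueness among such
families. Hamiltonians that are unbounded below, such as those of the pole-free
solutions of ${\cal R}=0$ at odd $m$ \cite{cv}, lie outside it, as do the generalised
KdV hierarchies. We have worked throughout in the continuum, and make no claim about
the convergence of finite matrix integrals to $u_N$.

\end{document}
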